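\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[round]{natbib}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathds{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{The stochastic Thiele equation: first jumps and a single contraction estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christiansen and Furrer characterize the state-wise prospective reserves of a canonical insurance model as the unique path-wise solution of a stochastic Thiele equation. Their transition rates may depend on the entire past and may have atoms and poles. This paper gives a short, self-contained proof that uses neither compensators nor martingales. One estimate for the first-jump operator yields non-explosion, integrability, and uniqueness together, and the rest is a computation with functions of one real variable. The original solution class needs two corrections: reserves may be unbounded, and solutions must be right-continuous at poles. The theorem is proved in the corrected form, with uniqueness among all solutions that grow at most exponentially in the number of jumps.
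\end{abstract}

\section{Introduction}

In life insurance mathematics, the prospective reserve is defined as an expected value but is computed and compared by means of Thiele's equation. For Markov models, the passage between the two descriptions is classical \citep{Hoem1969,MilbrodtStracke1997}. Stochastic Thiele equations for models with memory were introduced by \citet{Norberg1992} and made rigorous, in the almost sure sense, by \citet{CF2021}. A recent almost sure characterization of reserves is given by \citet{CW2026}.

Almost sure statements are not enough to compare actuarial bases with different null sets. For that purpose, \citet{CF2024} construct the model on a canonical path space. Their main result, Theorem~7.2, says that the state-wise prospective reserves $(V^i)$ are the only solution of
\begin{align}\label{eq:thiele}
\begin{split}
0=\one_{\{\Lambda^{i\cdot}(t-)<\infty\}}I^i(t-)\bigg(&V^i(\d t)+B^i(\d t)-V^i(t-)\Phi^i(\d t)\\
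&+\sum_{j:j\neq i}\big(b^{ij}(t)+V^j(t)-V^i(t)\big)\Lambda^{ij}(\d t)\bigg)
\end{split}
\end{align}
with $V^i(T)=0$, where the equation holds on every path. Their proof first establishes tower properties at fixed times and at jump times, and a compensator formula, from which non-explosion follows. It then treats a backward equation for events, bounds the moments of the counting processes by induction, extends the equation to cash flows, and adds interest. Uniqueness is obtained by compensating one jump after another.

In this paper, we prove the theorem in three steps. First, the operator $K$ that averages over the next jump is a contraction for an explicit weight (Proposition~\ref{prop:contraction}). Hence the model does not explode, and expected values are the unique solutions of a first-jump equation $f=g+Kf$. Second, for a fixed history, this equation is Kolmogorov's backward equation in variation-of-constants form (Theorem~\ref{thm:kolmogorov}). Third, the product rule turns Kolmogorov's equation into \eqref{eq:thiele} (Theorem~\ref{thm:thiele}). We take only definitions from \citet{CF2024}. Besides basic measure theory, we use the Ionescu-Tulcea theorem and the two integral equations of a scalar product integral.

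All models of the original theorem are covered, but its solution class cannot be kept exactly as printed. It requires solutions to be bounded uniformly over all paths, and admissible cash flows can have unbounded reserves (Example~\ref{ex:unbounded}). We therefore allow exponential growth in the number of jumps. This strengthens the uniqueness assertion and gives the original equivalence whenever the reserves are bounded. We also make explicit that solutions are right-continuous at poles of the rates. The original proof uses this tacitly, and uniqueness fails without it (Example~\ref{ex:reset}).

The ingredients have a long history. Summing over the number of jumps is the method of \citet{Feller1940}, see also \citet{FMS2014}, and one-jump operators are a standard tool for piecewise deterministic processes \citep{Davis1993,Jacobsen2006}. Exponentially weighted norms go back to \citet{Bielecki1956}. Closest to our argument are \citet{CFJ2016}, who reduce backward stochastic differential equations to deterministic equations between jumps and use weights that are exponential in the jump count and in the compensator. Their results are almost sure and exclude atoms and poles. \citet{DH2026} carry out such a reduction path-wise and with atoms, for a non-linear worst-case equation, taking the probability model of \citet{CF2024} as given. What we add is a weight that also ranks the states. It absorbs the unbounded rates, so that one estimate serves both to construct the model and to solve the equation.

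The paper is arranged in the order of the proof. Sections~\ref{sec:space}--\ref{sec:model} set up the path space, prove the contraction estimate, and construct the probability kernels. Section~\ref{sec:kolmogorov} treats Kolmogorov's equation and Section~\ref{sec:thiele} Thiele's equation.

\section{Canonical measurable space}\label{sec:space}

Fix a finite state space $\cZ$ and a horizon $T<\infty$. Let $\Omega$ be the set of right-continuous paths $[0,\infty)\to\cZ$ with finitely many jumps on bounded intervals. Listing jump times and states identifies $\Omega$ with the space of \citet{CF2024}. We write $Z$ for the coordinate process, $I^i(t):=\one_{\{Z(t)=i\}}$, and $N(t)$ for the total number of jumps in $(0,t]$. Set
\begin{align*}
\cF_t:=\sigma(Z(s):s\leq t),\qquad \cF_{t-}:=\sigma(Z(s):s<t),\qquad \cF_\infty:=\sigma(Z(s):s\geq0),
\end{align*}
and let $\cF:=(\cF_t)$ and $\cF^-:=(\cF_{t-})$. An $\cF_t$-measurable variable depends only on the path on $[0,t]$, and an $\cF_{t-}$-measurable one only on the path on $[0,t)$. The \textbf{stopped path} $\omega^i_t$ equals $\omega$ on $[0,t)$ and $i$ on $[t,\infty)$. It is jointly measurable in $(t,\omega)$ and, for fixed $t$, $\cF_{t-}$-measurable in $\omega$.

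A \textbf{history} is a path $h$ with finitely many jumps in total. Let $n(h)$ be their number and $z(h)$ the final state. A \textbf{position} is a pair $(s,h)$ such that $h$ has no jump in $(s,\infty)$, and $\cX$ is the set of positions with $s\leq T$. The formulas
\begin{align}\label{eq:dictionary}
Y^i(t)(\omega)=f(t,\omega^i_t),\qquad f(t,h)=Y^{z(h)}(t)(h)
\end{align}
are inverse to each other. They match measurable functions $f$ on $\cX$ with jointly measurable, $\cF^-$-adapted families $(Y^i)_{i\in\cZ}$ on $[0,T]$.

\begin{definition}
A random variable $\xi$, a process $Y$ on $[0,T]$, or a measurable function $f$ on $\cX$ is \emph{moderate} if there are constants $c\geq 0$ and $\theta\geq1$ such that, everywhere,
\begin{align*}
|\xi|\leq c\,\theta^{N(T)},\qquad |Y(t)|\leq c\,\theta^{N(t)},\qquad\text{or}\qquad |f(s,h)|\leq c\,\theta^{n(h)},
\end{align*}
respectively.
\end{definition}

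Sums and products preserve this property. So does \eqref{eq:dictionary}, because $n(\omega^i_t)\leq N(t)(\omega)+1$ and $N(t)(h)=n(h)$ for $(t,h)\in\cX$.

\section{Transition rates and first-jump operator}\label{sec:rates}

The \textbf{cumulative transition rates} are real-valued processes $\Lambda^{ij}$, $i\neq j$, with totals $\Lambda^{i\cdot}:=\sum_{j:j\neq i}\Lambda^{ij}$. A \textbf{reset point} of a rate or of a total is a time at which its left limit is $+\infty$.

\begin{assumption}\label{as:rates}\leavevmode
\begin{itemize}
\item[(a)] Each $\Lambda^{ij}$ is right-continuous and $\cF^-$-adapted.
\item[(b)] Each path of $\Lambda^{ij}$ has finitely many reset points in bounded intervals and is non-decreasing on $[s,t]$ whenever $(s,t]$ contains none of them. Moreover, $\Delta\Lambda^{i\cdot}\leq1$.
\item[(c)] Every cycle of transitions contains one whose rate is bounded on finite intervals, uniformly on $\Omega$.
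\end{itemize}
\end{assumption}

These conditions are implied by Assumption~3.1 of \citet{CF2024}. For a history $h$ with $z(h)=i$, define the measures
\begin{align*}
\lambda^j_h(\d t):=\one_{\{\Lambda^{i\cdot}(t-)(h)<\infty\}}\Lambda^{ij}(\d t)(h),\qquad \lambda_h:=\sum_{j:j\neq i}\lambda_h^j,
\end{align*}
and, with $\lambda_h^c$ the continuous part of $\lambda_h$, the \textbf{survival function}
\begin{align*}
p_h(s,t):=e^{-\lambda_h^c((s,t])}\prod_{s<u\leq t}\big(1-\lambda_h(\{u\})\big),\qquad s\leq t.
\end{align*}
It satisfies $p_h(s,u)=p_h(s,t)\,p_h(t,u)$ for $s\leq t\leq u$. If $\lambda_h((s,t])<\infty$, that is, if $\Lambda^{i\cdot}(\cdot)(h)$ has no reset point in $(s,t]$, then $p_h$ is an ordinary product integral. As such, it obeys the forward and backward equations \citep{GillJohansen1990}
\begin{align}
1-p_h(s,t)&=\int_{(s,t]}p_h(s,u-)\,\lambda_h(\d u),\label{eq:forward}\\
1-p_h(s,t)&=\int_{(s,t]}p_h(u,t)\,\lambda_h(\d u).\label{eq:backward}
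\end{align}
If $r$ is the first reset point after $s$, then the bound $p_h(s,t)\leq e^{-\lambda_h((s,t])}$ gives
\begin{align}\label{eq:pole}
p_h(s,r-)=0,\qquad p_h(s,t)=0\quad\text{for }t\geq r.
\end{align}
Consequently, \eqref{eq:forward} holds for all $t\geq s$. The function $p_h(s,t)$ is jointly measurable in $(s,t,h)$. Indeed, where $\sup_{[s,t]}\Lambda^{i\cdot}(\cdot)(h)<\infty$ it is the limit of finite products over partitions of $(s,t]$, and elsewhere it is zero.

The \textbf{first-jump operator} acts on non-negative or moderate functions on $\cX$ by
\begin{align*}
Kf(s,h):=\sum_{j:j\neq z(h)}\int_{(s,T]}f(u,h^j_u)\,p_h(s,u-)\,\lambda^j_h(\d u).
\end{align*}
Here $h^j_u$ is $h$ with one more jump, so $n(h^j_u)=n(h)+1$. The operator is positive, and $K1\leq1$ by \eqref{eq:forward}.

\begin{proposition}\label{prop:contraction}
For every $\theta\geq1$ there is a constant $c_\theta$ such that the function $\theta^n:(s,h)\mapsto\theta^{n(h)}$ satisfies
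\begin{align}\label{eq:contraction}
K^k\theta^n\leq c_\theta\,2^{-k}\,\theta^n,\qquad k\in\mathbb{N}_0.
\end{align}
In particular, for moderate $g$, the series $\sum_{k\geq0}K^kg$ is the unique moderate solution of $f=g+Kf$.
\end{proposition}

\begin{proof}
Let $J$ be the set of transitions whose rates are uniformly bounded on finite intervals, and let $A:=\sum_{(i,j)\in J}\Lambda^{ij}$. These rates have no reset points, so $A$ is non-decreasing, and $|A|\leq a$ on $[0,T]\times\Omega$ for a constant $a$. The transitions outside $J$ contain no cycle. Hence the length $d(i)$ of the longest chain of such transitions starting in $i$ is less than $m:=|\cZ|$, and $d(j)\leq d(i)-1$ for $(i,j)\notin J$. Put
\begin{align*}
w(s,h):=\theta^{n(h)}\,\beta^{d(z(h))}\,e^{-\gamma A(s)(h)},\qquad \beta:=4\theta,\quad\gamma:=4\theta\beta^m.
\end{align*}
Fix $(s,h)\in\cX$ with $z(h)=i$, and evaluate $A$ along $h$. Since $A$ is $\cF^-$-adapted, $A(u)(h^j_u)=A(u)(h)$, so for $u\in(s,T]$,
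\begin{align*}
\frac{w(u,h^j_u)}{w(s,h)}\leq
\begin{cases}
\theta/\beta, &(i,j)\notin J,\\
\theta\beta^m e^{-\gamma(A(u)-A(s))}, &(i,j)\in J.
\end{cases}
\end{align*}
For the first kind of transition we use $K1\leq1$. For the second we use $p_h\leq1$ and $\sum_{j:(i,j)\in J}\lambda^j_h(\d u)\leq A(\d u)$. This gives
\begin{align*}
\frac{Kw(s,h)}{w(s,h)}\leq\frac{\theta}{\beta}+\theta\beta^m\int_{(s,T]}e^{-\gamma(A(u)-A(s))}A(\d u)\leq\frac{\theta}{\beta}+\frac{\theta\beta^m}{\gamma}=\frac12.
\end{align*}
The integral is at most $\int_0^\infty e^{-\gamma x}\,\d x$, also in the presence of atoms, because the set $\{u>s:A(u)-A(s)\leq x\}$ has $A$-measure at most $x$. Thus $K^kw\leq2^{-k}w$, and \eqref{eq:contraction} follows from $e^{-\gamma a}\theta^n\leq w\leq\beta^me^{\gamma a}\theta^n$.

By \eqref{eq:contraction}, the series converges absolutely to a moderate solution. The difference $\delta$ of two moderate solutions satisfies $\delta=K^k\delta\to0$.
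\end{proof}

\section{Canonical probability model}\label{sec:model}

Consider the following step from a position $(s,h)$. With probability $p_h(s,u-)\lambda^j_h(\d u)$ move to $(u,h^j_u)$, where $u>s$ and $j\neq z(h)$. With the remaining probability $p_h(s,\infty-)$ stop for good. By \eqref{eq:forward}, this is a probability kernel. The Ionescu-Tulcea theorem \citep[Proposition~V.1.1]{Neveu1965} provides the Markov chain with this kernel, with a law that depends measurably on the starting position.

The probability of at least $k$ moves by time $T$ is $K^k1(s,h)$, which tends to zero by \eqref{eq:contraction}. Since $T$ is arbitrary, the chain almost surely traces out a path in $\Omega$, and this path agrees with $h$ on $[0,s]$. Let $\Prob_{s,h}$ be its law. Given an initial distribution $\alpha$, the \textbf{canonical probability kernels} and the \textbf{canonical probability measure} are
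\begin{align*}
\Prob^i_s[\,\cdot\,](\omega):=\Prob_{s,\omega^i_s}[\,\cdot\,],\qquad \Prob:=\sum_i\alpha(i)\,\Prob^i_0.
\end{align*}
Written out as iterated integrals, these are the formulas by which \citet{CF2024} define them in the proof of their Theorem~4.1. The corresponding expectations are $\E_{s,h}$ and $\E^i_s$.

\begin{proposition}\label{prop:firstjump}
Let $\xi$ be moderate and $\cF_T$-measurable, and put $g_\xi(s,h):=p_h(s,T)\,\xi(h)$. Then $\xi$ is $\Prob_{s,h}$-integrable for all $(s,h)\in\cX$, and $(s,h)\mapsto\E_{s,h}[\xi]$ is the unique moderate solution of the first-jump equation
\begin{align}\label{eq:firstjump}
f=g_\xi+Kf.
\end{align}
Moreover, $\E_{s,h}[\theta^{N(T)-N(s)}]\leq2c_\theta$ for all $\theta\geq1$.
\end{proposition}

\begin{proof}
By linearity we may take $\xi\geq0$. If the chain makes exactly $k$ moves by time $T$ and $(s_k,h_k)$ is the position reached, then $\xi$ takes the value $\xi(h_k)$. From $(s_k,h_k)$, the probability of no further move by time $T$ is $p_{h_k}(s_k,T)$. This event therefore contributes $K^kg_\xi(s,h)$ to the expectation, and
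\begin{align*}
\E_{s,h}[\xi]=\sum_{k\geq0}K^kg_\xi(s,h).
\end{align*}
Now apply Proposition~\ref{prop:contraction}. For $\xi=\theta^{N(T)}$ we have $g_\xi\leq\theta^n$, so the sum is at most $2c_\theta\theta^{n(h)}$, while $N(s)=n(h)$ almost surely under $\Prob_{s,h}$.
\end{proof}

\section{Stochastic Kolmogorov backward equation}\label{sec:kolmogorov}

For a path $\omega$, call $[s,t]\subset[0,T]$ an \textbf{$i$-interval} if $Z=i$ on $[s,t)$ and $\Lambda^{i\cdot}$ has no reset point in $(s,t]$. The sets $(s,t]$ obtained in this way cover the times in $(0,T]$ at which $\one_{\{\Lambda^{i\cdot}(\cdot-)<\infty\}}I^i(\cdot-)$ equals one. An equation with this prefactor, such as \eqref{eq:thiele}, means that the bracket is the zero measure on $(s,t]$ for every path and every $i$-interval.

\begin{definition}\label{def:class}
The class $\cY^*(\Lambda)$ consists of the jointly measurable, $\cF^-$-adapted, moderate families $(Y^i)$ on $[0,T]$ such that, on every path, $Y^i$ is c\`adl\`ag and of finite variation on every $i$-interval. Its bounded members form the class $\cY(\Lambda)$.
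\end{definition}

The class $\cY(\Lambda)$ is that of Definition~5.1 in \citet{CF2024}, with the understanding that an interval may begin at a reset point; see Example~\ref{ex:reset}. We call $\cZ_0\subset\cZ$ \textbf{closed} if $\Lambda^{ij}=0$ for all $i\in\cZ_0$ and $j\notin\cZ_0$.

\begin{theorem}[Stochastic Kolmogorov backward equation]\label{thm:kolmogorov}
Let $\xi$ be moderate and $\cF_T$-measurable. For processes $U^i$, $i\in\cZ$, on $[0,T]$, the following are equivalent:
\begin{itemize}
\item[(a)] $U^i(t)=\E^i_t[\xi]$ for all $i$ and $t$, everywhere on $\Omega$.
\item[(b)] $(U^i)$ belongs to $\cY^*(\Lambda)$, has terminal values $U^i(T)(\omega)=\xi(\omega^i_T)$, and solves
\begin{align}\label{eq:kolmogorov}
0=\one_{\{\Lambda^{i\cdot}(t-)<\infty\}}I^i(t-)\bigg(U^i(\d t)+\sum_{j:j\neq i}\big(U^j(t)-U^i(t)\big)\Lambda^{ij}(\d t)\bigg).
\end{align}
\end{itemize}
For closed $\cZ_0$, the equivalence also holds with all state indices restricted to $\cZ_0$.
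\end{theorem}

\begin{proof}
Under either statement, $(U^i)$ corresponds through \eqref{eq:dictionary} to a moderate function $f$. For each history $h$, we drop $h$ from $p_h$ and $\lambda_h$ and write
\begin{align*}
y(u):=f(u,h),\qquad \mu(\d u):=\sum_{j:j\neq z(h)}f(u,h^j_u)\,\lambda^j_h(\d u).
\end{align*}
Since $f$ is moderate, $y$ is bounded and $\mu$ has a bounded density with respect to $\lambda$. Call $[s,t]\subset[0,T]$ regular if $(s,h)\in\cX$ and $\lambda((s,t])<\infty$.

By Proposition~\ref{prop:firstjump}, statement (a) says that for every $(s,h)\in\cX$,
\begin{align}\label{eq:A}
y(s)=p(s,T)\,\xi(h)+\int_{(s,T]}p(s,u-)\,\mu(\d u).
\end{align}
On an $i$-interval $[s,t]$ of a path $\omega$, every $\cF^-$-adapted process takes the same values on $\omega$ as on the history $h=\omega^i_s$. It is therefore enough to check (b) along histories, from their last jump on. So (b) says that for every $h$ we have $y(T)=\xi(h)$ and
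\begin{align}\label{eq:B}
y(s)=y(t)+\mu((s,t])-\int_{(s,t]}y(u)\,\lambda(\d u)\qquad\text{for all regular }[s,t].
\end{align}
The path regularity in Definition~\ref{def:class} is a consequence of \eqref{eq:B}. We fix $h$ and link the two statements through
\begin{align}\label{eq:C}
y(s)=p(s,t)\,y(t)+\int_{(s,t]}p(s,u-)\,\mu(\d u)\qquad\text{for all regular }[s,t].
\end{align}

Assume \eqref{eq:A}. Taking $s=T$ gives $y(T)=\xi(h)$. Splitting the integral at $t$ and using the multiplicativity of $p$ gives \eqref{eq:C}. Now insert \eqref{eq:C} on $[u,t]$ for $y(u)$, and apply Fubini's theorem and \eqref{eq:backward}:
\begin{align*}
\int_{(s,t]}y(u)\,\lambda(\d u)
&=y(t)\int_{(s,t]}p(u,t)\,\lambda(\d u)+\int_{(s,t]}\int_{(s,v)}p(u,v-)\,\lambda(\d u)\,\mu(\d v)\\
&=y(t)\big(1-p(s,t)\big)+\int_{(s,t]}\big(1-p(s,v-)\big)\,\mu(\d v)\\
&=y(t)+\mu((s,t])-y(s).
\end{align*}
This is \eqref{eq:B}.

Conversely, assume \eqref{eq:B} and $y(T)=\xi(h)$. On a regular interval $[s,t]$, the product rule and \eqref{eq:forward} give
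\begin{align*}
\big(p(s,\cdot)\,y\big)(\d u)=p(s,u-)\big(y(\d u)-y(u)\,\lambda(\d u)\big)=-p(s,u-)\,\mu(\d u),
\end{align*}
which integrates to \eqref{eq:C}. If $[s,T]$ is regular, take $t=T$ to obtain \eqref{eq:A}. Otherwise let $t$ increase to the first reset point after $s$. As $y$ is bounded, \eqref{eq:pole} shows that $p(s,t)y(t)\to0$ and that the limit of \eqref{eq:C} is again \eqref{eq:A}.

If $\cZ_0$ is closed and $z(h)\in\cZ_0$, then $\lambda^j_h=0$ for $j\notin\cZ_0$. Hence $K$ acts on functions on $\{(s,h)\in\cX:z(h)\in\cZ_0\}$, and \eqref{eq:contraction} gives uniqueness for \eqref{eq:firstjump} on this set. The argument above then applies unchanged.
\end{proof}

\begin{remark}[Conditional probabilities]
We have not needed that the kernels are conditional probabilities, but this now follows. Let $t\leq T$, $G\in\cF_t$, and $H\in\cF_T$. The family $\Prob^i_\cdot[G\cap H]$ solves \eqref{eq:kolmogorov} on $[0,t]$, with the terminal values that belong to $\eta:=\one_G\,\Prob_t^{Z(t)}[H]$. The theorem with horizon $t$ gives $\Prob^i_0[G\cap H]=\E^i_0[\eta]$. Averaging over $\alpha$ shows that $\Prob_t^{Z(t)}[H]$ is a version of $\Prob[H\,|\,\cF_t]$, and a monotone class argument extends this to $H\in\cF_\infty$.
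\end{remark}

\section{Stochastic Thiele equation}\label{sec:thiele}

The \textbf{insurance cash flow} $C$ is an $\cF$-adapted c\`adl\`ag process of finite variation on compacts. The \textbf{cumulative interest rate} $R$ is an $\cF^-$-adapted process of the same kind with $\Delta R>-1$. The savings account $\kappa$ is the solution of $\kappa(\d t)=\kappa(t-)R(\d t)$ with $\kappa(0)=1$. It is $\cF^-$-adapted, and each of its paths is bounded away from zero on $[0,T]$.

\begin{assumption}\label{as:payments}
The processes $C$, $\kappa$, $1/\kappa$, and the total variation process of $C$ are moderate.
\end{assumption}

This includes the setting of \citet{CF2024}, where $C$ is a difference of non-decreasing processes with a polynomial bound in $N$, and $\kappa$ and $1/\kappa$ are taken to be bounded on finite intervals. The \textbf{canonical insurance model} $(\alpha,\Lambda,\Phi,B,b)$ has the components
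\begin{align*}
\Phi^i(t)(\omega):=R(t)(\omega^i_t),\qquad B^i(t)(\omega):=C(t)(\omega^i_t),\qquad b^{ij}:=B^j-B^i.
\end{align*}
The \textbf{state-wise prospective reserves} are the processes $t\mapsto\E^i_t[L(t)]$, where
\begin{align*}
L(t):=\int_{(t,T]}\frac{\kappa(t)}{\kappa(u)}\,C(\d u),\qquad t\in[0,T].
\end{align*}

\begin{theorem}[Stochastic Thiele equation]\label{thm:thiele}
Let Assumptions~\ref{as:rates} and~\ref{as:payments} hold. For processes $V^i$, $i\in\cZ$, on $[0,T]$, the following are equivalent:
\begin{itemize}
\item[(a)] $V^i(t)=\E^i_t[L(t)]$ for all $i$ and $t$, everywhere on $\Omega$.
\item[(b)] $(V^i)$ belongs to $\cY^*(\Lambda)$ and solves \eqref{eq:thiele} with terminal values $V^i(T)=0$.
\end{itemize}
For closed $\cZ_0$, the equivalence also holds with all state indices restricted to $\cZ_0$.

In particular, a solution in $\cY(\Lambda)$ always equals the reserves, and $\cY^*(\Lambda)$ may be replaced by $\cY(\Lambda)$ in (b) exactly when the reserves are bounded. They are bounded if $|L(t)|\leq c\,\theta^{N(T)-N(t)}$ on $[0,T]\times\Omega$ for some constants $c\geq0$ and $\theta\geq1$.
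\end{theorem}

The last condition holds, for instance, if $\Phi$, $B$, and $b$ are deterministic. The next two examples explain our departures from the wording of \citet{CF2024}.

\begin{example}[Unbounded reserves]\label{ex:unbounded}
Let $\cZ=\{1,2\}$, $\Lambda^{12}(t)=\Lambda^{21}(t)=t$, $R=0$, and $C(t)=\int_0^tN(u)\,\d u$. This cash flow is non-decreasing and at most $t(1+N(t))$, so it is admissible in \citet{CF2024}. Yet
\begin{align*}
\E^i_t[L(t)]\geq(T-t)\,N(t-),
\end{align*}
which is unbounded on $\Omega$ for $0<t<T$. Thus the reserves do not lie in $\cY(\Lambda)$, contrary to the printed Theorem~7.2. The uniform bound on expected increments in Proposition~6.2 of that paper fails for the same $C$.
\end{example}

\begin{example}[Reset points]\label{ex:reset}
Let $\cZ=\{1,2\}$, $T=2$, and $\Lambda^{21}=C=R=0$. Let $\Lambda^{12}(t)=-\log(1-t)$ for $t<1$ and $\Lambda^{12}(t)=0$ for $t\geq1$. The reserves vanish. However, $V^1(t)=\one_{\{t=1\}}$ and $V^2=0$ also satisfy \eqref{eq:thiele} on every compact interval that avoids the reset point $1$. Right-continuity at reset points is therefore needed for uniqueness.

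In general, nothing more is needed. If a bounded family solves \eqref{eq:thiele} on $[s',t]$ for all $s'\in(s,t]$, where $[s,t]$ is an $i$-interval, then the equation bounds the variation of $V^i$ on $(s,t]$. Right-continuity at $s$ extends the solution to $[s,t]$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:thiele}]
We add the discounted past payments to the discounted reserve, as in the classical martingale argument \citep{Norberg1992}. Let
\begin{align*}
D(t):=\int_{(0,t]}\frac{C(\d u)}{\kappa(u)},\qquad D^i(t)(\omega):=D(t)(\omega^i_t),\qquad U^i:=D^i+\frac{V^i}{\kappa},\qquad \xi:=D(T).
\end{align*}
The variable $\xi$ is moderate and $\cF_T$-measurable, and by \eqref{eq:dictionary} the family $(D^i)$ is moderate, jointly measurable, and $\cF^-$-adapted. We show that (a) and (b) for $V$ are (a) and (b) of Theorem~\ref{thm:kolmogorov} for $U$.

We have $L(t)=\kappa(t)(\xi-D(t))$, and under $\Prob^i_t[\,\cdot\,](\omega)$ the path agrees with $\omega^i_t$ on $[0,t]$. Hence
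\begin{align*}
\E^i_t[L(t)]=\kappa(t)\big(\E^i_t[\xi]-D^i(t)\big),
\end{align*}
and the two statements (a) are equivalent.

Fix a path $\omega$ and an $i$-interval $[s,t]$. There, $B^i$, $D^i$, and $\Phi^i$ are $C$, $D$, and $R$ along the single history $\omega^i_s$. Moreover, $\omega^j_u$ and $\omega^i_u$ agree before $u$ and have the same value of $\kappa(u)$. So for $u\in(s,t]$,
\begin{align*}
\kappa(u)D^i(\d u)=B^i(\d u),\qquad \kappa(u)\big(D^j(u)-D^i(u)\big)=b^{ij}(u),\qquad \kappa(\d u)=\kappa(u-)\Phi^i(\d u).
\end{align*}
The functions $D^i$, $\kappa$, and $1/\kappa$ are c\`adl\`ag and of finite variation on $[s,t]$. Together with Assumption~\ref{as:payments}, this shows that $V\in\cY^*(\Lambda)$ if and only if $U\in\cY^*(\Lambda)$. In that case, the relation $V^i=\kappa(U^i-D^i)$ and the product rule give
\begin{align*}
V^i(\d u)+B^i(\d u)-V^i(u-)\Phi^i(\d u)&=\kappa(u)\,U^i(\d u),\\
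b^{ij}(u)+V^j(u)-V^i(u)&=\kappa(u)\big(U^j(u)-U^i(u)\big).
\end{align*}
The bracket in \eqref{eq:thiele} is thus $\kappa>0$ times the bracket in \eqref{eq:kolmogorov}. Also, $V^i(T)=0$ means $U^i(T)(\omega)=\xi(\omega^i_T)$. So the two statements (b) are equivalent, and Theorem~\ref{thm:kolmogorov} yields the claim, including its version for $\cZ_0$.

Finally, $\cY(\Lambda)$ consists of the bounded members of $\cY^*(\Lambda)$. Under the stated bound on $L$, Proposition~\ref{prop:firstjump} gives $|\E^i_t[L(t)]|\leq2c\,c_\theta$.
\end{proof}

\begin{remark}
The growth bound on $\kappa$ itself serves only to pass between $V$ and $V/\kappa$. Without it, the equivalence and its proof remain valid if (b) asks that $V/\kappa$, rather than $V$, be moderate.
\end{remark}

\end{document}
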